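# A short proof of Stuart's theorem on the quantum φ⁴ kink in an electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Stuart's paper [S] describes, in norm and for times of order $g^{-1/2}$, a quantum kink of the spatially cut-off $\phi^4_{1+1}$ theory moving in an external field. We prove it by writing down an explicit three-term approximate solution in the frame of the kink. The proof gives the rate $g^{1/4}$ up to time $\tau_*g^{-1/2}$, for every $\tau_*$. Two signs in the printed statement must be corrected, and we prove that both corrections are necessary.

## 1. Introduction

**Previous work.** The theorem is [S, Theorem 1.6], and I know of no proof other than Stuart's. His proof establishes trace-class estimates for explicit kernels, compares regularized Hamiltonians in two representations, and differentiates a family of Radon–Nikodym derivatives in the kink position. It then controls the errors by repeated integration by parts in time.

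General results on coherent states in $P(\phi)_2$, from Hepp [He] to Ammari, Malartre and Zerzeri [AMZ], cover fixed or logarithmic times. They do not reach $t\sim g^{-1/2}$, where the cubic interaction is no longer negligible in Duhamel's formula.

**What is new.** Our proof needs none of the four steps above. It rests on three observations.

1. In the frame of the kink, one fixed Gaussian density $\rho$ suffices. Its existence and regularity follow from the Sylvester equation $\omega(\omega-\omega_0)+(\omega-\omega_0)\omega_0=\omega^2-\omega_0^2$.
2. After division by $\rho$, the Hamiltonian acts by the ordinary chain rule.
3. With $\delta=g^{1/4}$, the explicit function (12) solves the Schrödinger equation up to $O(\delta^3)$. The time interval has length $O(\delta^{-2})$, so one use of Duhamel's formula finishes the proof.

We obtain all of Stuart's conclusions, with an arbitrary slow-time interval, a rate, and more general data and cutoffs. Theorem 2 also shows that Newton's equation can replace his modulation equations. No result of [S] is used.

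**The two signs.** As printed, the theorem in [S] has the wrong sign in the forcing of the transverse modes, and in the $\dot\xi^2$ term of the potential $V_2$. We prove the corrected statement. Section 6 shows that the statement is false if either printed sign is kept.

**Borrowed ideas.** Conjugating by Weyl operators along a classical path is Hepp's method [He]. Correctors of our type come from Born–Oppenheimer theory [Ha]. Co-moving frames are used in formal soliton perturbation theory, for example in [OE]. The integral solving Sylvester's equation is due to Heinz; see [BR]. The product formula in Lemma 2 is the usual Feldman–Hájek argument.

## 2. Statement

### The model

Fix $m>0$. Write $f_\xi=f(\cdot-\xi)$ for translates, primes for $x$-derivatives, and dots for $t$-derivatives. Put
$$S=m\tanh mx,\qquad M=\tfrac43m^3,\qquad h=S'/\sqrt M,\qquad U=6(S^2-m^2),$$
$$K_0=-\partial_x^2+4m^2,\qquad K_\xi=K_0+U_\xi,\qquad K=K_0+U,\qquad \omega_0=\sqrt{K_0},\qquad \omega=\sqrt K .$$
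The symbol $K_0$ always denotes the free operator. The kink is $S/g$, and $h$ is its normalized zero mode. From $S''=2S(S^2-m^2)$ and an elementary integral,
$$Kh=0,\qquad Kh'=-12\sqrt M\,Sh^2,\qquad \|h'\|^2=\tfrac45m^2. \tag{1}$$

Let $\mu$ be the centred Gaussian measure on $\mathcal S'(\mathbb R)$ with covariance $\frac12\omega_0^{-1}$. On $L^2(\mu)$ we have the fields $\varphi,\pi$, the free Hamiltonian $H_0=d\Gamma(\omega_0)$, and the Wick powers ${:}\varphi^n{:}(f)=\int f\,{:}\varphi^n{:}\,dx$. The Hamiltonian $H(t)$ is the closure of $H_0+V-\varphi(E(t))$, where
$$V=\int{:}\mathcal V(x,\varphi(x)){:}\,dx,\qquad \mathcal V(x,\phi)=\tfrac12U\phi^2+b\,\big(2gS\phi^3+\tfrac12g^2\phi^4\big).$$
The real field $E$ (Stuart's $\lambda\mathbb E$) and the cutoff $b$ may depend on $g$. We assume:

**(A)** $E$ is $C^2$ in $t$ with values in $\mathcal S$, and $\|\partial_t^jE\|_2\le Cg^{j/2}$ for $j=0,1,2$.

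**(B)** $b\in L^1$, and $c_g\operatorname{sech}^2mx\le b\le1$ for some $c_g>0$. Also $b=1$ for $m|x|\le\log(1/g)$, and $\|b\|_2\le Cg^{-1/4}$.

Condition (A) is Stuart's (H1). For small $g$, condition (B) follows from his (H2).

We use the scaled variables
$$\delta=g^{1/4},\qquad \tau=\delta^2t,\qquad s=\delta\,\varphi(h),\qquad \varphi^\perp=\varphi-\varphi(h)h .$$
Fix any $\tau_*>0$. All $O(\cdot)$ bounds are uniform in small $g$ and $0\le\tau\le\tau_*$. For functions of $x$ they refer to the $L^2$ norm unless stated otherwise.

### Standard facts

**(F1) The spectrum of $K$** (see [Jk]). Let $h^{\rm sh}=\sqrt{3m/2}\,\tanh mx\operatorname{sech}mx$. The map
$$J_\xi(c,f)=c\,h^{\rm sh}_\xi+\frac1{\sqrt{2\pi}}\int f(k)\,\frac{k^2+3ikS_\xi+m^2-3S_\xi^2}{(k+im)(k+2im)}\,e^{ikx}\,dk$$
is unitary from $\mathbb C\oplus L^2$ onto $h_\xi^\perp$. It satisfies $K_\xi J_\xi=J_\xi\varpi^2$, where $\varpi=\sqrt3m\oplus\sqrt{k^2+4m^2}$. The formula shows that $J_\xi$ and $J_\xi^*$ are smooth in $\xi$, both in operator norm and as maps of Schwartz spaces.

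**(F2) Polynomials** [Jn, Si]. A cylinder polynomial is a polynomial in finitely many $\varphi(f)$ with $f\in\mathcal S$. Let $\mathcal P_n$ be the $L^2(\mu)$-closure of those of degree at most $n$. On $\mathcal P_n$, all $L^p(\mu)$ norms with $1\le p<\infty$ are equivalent, and the directional derivative $\partial_h$ is bounded. For $n\ge1$, $\|{:}\varphi^n{:}(f)\|_{L^2(\mu)}\le C_n\|f\|_2$.

**(F3) Weyl operators and translations** [DG]. For real $\alpha,\beta\in\mathcal S$, put $W=W(\alpha,\beta)=e^{i(\varphi(\beta)-\pi(\alpha))}$. It preserves $D(H_0)$, and $W^*F(\varphi)W=F(\varphi+\alpha)$. On $D(H_0)$, along $C^1$ curves $(\alpha,\beta)$,
$$W^*H_0W=H_0+\varphi(K_0\alpha)+\pi(\beta)+c_1,\qquad -iW^*\dot W=\varphi(\dot\beta)-\pi(\dot\alpha)+c_2,$$
with real scalars $c_1,c_2$ continuous in $t$. Moreover
$$\|(\varphi(\beta)-\pi(\alpha))\Phi\|\le C(\|\alpha\|_{H^1}+\|\beta\|_2)\,\|(H_0+1)^{1/2}\Phi\|. \tag{2}$$
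The translations $(T_\xi F)(\varphi)=F(\varphi(\cdot+\xi))$ commute with $H_0$. Their generator $\mathsf D=\partial_\xi T_\xi|_{\xi=0}$ is $H_0$-bounded, and $\mathsf D\varphi(f)=-\varphi(f')$.

**(F4) Self-adjointness and propagators.** Let $0\le b\in L^1\cap L^2$. Let $P(x,\phi)$ be a real quartic with bounded coefficients and constant positive leading coefficient. Then $H_0+\int b\,{:}P(x,\varphi){:}\,dx$ is bounded below and essentially self-adjoint on the intersection of the two domains [GP, Theorem 3.1].

A family of self-adjoint operators that is strongly $C^1$ on a common domain generates a strongly continuous unitary propagator. The propagator preserves that domain and is differentiable on it in both time variables [K].

**(F5) The one-dimensional oscillator** [CR]. For real continuous $\kappa=O(1)$, the equation
$$i\partial_\tau\chi=-\tfrac12\partial_s^2\chi+\kappa(\tau)s^2\chi \tag{3}$$
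has a unitary propagator on $L^2(ds)$. For data in a bounded subset of $\mathcal S$, both $\chi$ and $\partial_\tau\chi$ are continuous in $\mathcal S$ and stay in a bounded subset of it.

### The approximate state

Let $\nu$ be the centred Gaussian law for $\varphi^\perp$ with covariance $\frac12\omega^{-1}$ on $h^\perp$. Lemma 2 constructs the positive function $\rho$ such that
$$\rho^2\,d\mu=ds\otimes d\nu . \tag{4}$$

For $z=(c,f)$ define
$$\phi_z=\sqrt2\operatorname{Re}J_\xi\varpi^{-1/2}z,\qquad \pi_z=\sqrt2\operatorname{Im}J_\xi\varpi^{1/2}z,$$
$$a(\tau,\xi)=-\frac{(E,h_\xi)}{\sqrt M},\qquad \ell_1=\frac{(\phi_z,h_\xi')}{\sqrt M},\qquad \ell_2=\frac{(\pi_z,h_\xi')}{\sqrt M}.$$
Stuart's modulation equations are
$$\dot\xi=\frac{g^2\eta}M+g\dot\xi\,\ell_1,\qquad \frac{g\dot\eta}M=a+\dot\xi\,\ell_2,\qquad i\dot z=\varpi(z-z_0), \tag{5}$$
where
$$z_0=2^{-1/2}\varpi^{-3/2}J_\xi^*\big(E-gM^{-1/2}\dot\xi\eta\,h_\xi'\big).$$
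His position variable is $Q=-s/(\delta\sqrt M)$. His one-particle equation is
$$i\partial_t\chi=\Big(\frac{P^2}{2M}+V_2Q^2\Big)\chi,\qquad V_2=6gM\,(bS_\xi h_\xi^2,\phi_z)-\tfrac25m^2M\dot\xi^2 .$$
After unitary rescaling from $Q$ to $s$, this is (3) with $\kappa=V_2/(gM)$. In [S], $z_0$ and the last term of $V_2$ are printed with the opposite signs.

The approximate state is
$$\Psi(t)=e^{-ig\eta\varphi(h_\xi)/\sqrt M}\;W\Big(\frac{S_\xi-S}g,0\Big)\,W(\phi_z,\pi_z)\,T_\xi\big(\rho\,\chi(\tau,s)\big).$$
This is Stuart's $\Delta(t)\mathbb S^\theta(\xi)\,\chi\otimes\Omega_{c,f}$ without its free phase. The first two factors form his $\Delta(t)$. His $\mathbb S^\theta(\xi)$ sends $\chi\otimes\Omega'$ to $T_\xi(\rho\chi)$ and turns his displacement $\mathbb D_{c,f}$ into $W(\phi_z,\pi_z)$. The parameter $\theta$ only changes the reference measure on the $Q$-line.

**Theorem 1.** *Assume (A) and (B). Let $\xi(0)$ and $g^{3/2}\eta(0)$ be independent of $g$. Let $z(0)\in\mathbb C\times\mathcal S$ satisfy $\|z(0)\|=O(1)$ and $\|\varpi(z-z_0)(0)\|=O(\sqrt g)$. For small $g$ the following hold.*

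*(a) $H(t)$ generates a strongly continuous unitary propagator $\mathcal T(t,r)$. On $D(H_0)\cap D(V)$ it satisfies $\partial_t\mathcal T=-iH(t)\mathcal T$ and $\partial_r\mathcal T=i\mathcal TH(r)$.*

*(b) System (5) has a $C^1$ solution in $\mathbb R^2\times\mathbb C\times\mathcal S$ on $[0,\tau_*/\sqrt g]$, and*
$$\|\varpi(z-z_0)\|=O(\sqrt g),\qquad \partial_t^j\xi=O(g^{j/2})\ \ (0\le j\le3),\qquad \partial_t^j\eta=O(g^{(j-3)/2})\ \ (0\le j\le2).$$

*(c) There is a real $C^1$ phase $\Theta$, independent of $\chi$, such that*
$$\sup_{0\le t\le\tau_*/\sqrt g}\big\|\mathcal T(t,0)\Psi(0)-e^{i\Theta(t)}\Psi(t)\big\|\longrightarrow0\qquad(g\downarrow0)$$
*whenever the data $\chi(0)$ stay in a compact subset of $L^2(ds)$. If they stay in a bounded subset of $\mathcal S$, the supremum is $O(g^{1/4})$.*

This covers both of Stuart's classes of data. His Gaussians, with $Q$-variance proportional to $g^{-1/2}$, are fixed Gaussians in $s$. His general moment condition bounds $\|\chi\|$, $\|s\chi\|$ and $\|\partial_s\chi\|$ at time zero, which gives compactness. The bound $\|z(0)\|=O(1)$ is implicit in [S], whose conclusions at $t=0$ force it.

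We deduce Theorem 1 from the following result, which involves no modulation equations.

**Theorem 2.** *Assume (A) and (B). Let $\xi$ be a $C^3$ path with $v=\partial_\tau\xi$, and let $\kappa$ be real and continuous. Suppose that*
$$\partial_\tau^j\xi=O(1)\ \ (0\le j\le3),\qquad \partial_\tau v=a(\tau,\xi)+O(g),\qquad \kappa=-\tfrac12\partial_\xi a(\tau,\xi)+O(\delta). \tag{6}$$
*Let $\chi$ solve (3) with data in a bounded subset of $\mathcal S$. Put*
$$u=J_\xi\varpi^{-2}J_\xi^*\big(E-\sqrt M\,v^2h_\xi'\big),\qquad \alpha=\frac{S_\xi-S}g+u,\qquad \Phi(t)=W(\alpha,\dot\alpha)\,T_\xi(\rho\chi).$$
*Then $\mathcal T(t,0)\Phi(0)=e^{i\Theta(t)}\Phi(t)+O(\delta)$ for a real $C^1$ phase $\Theta$ independent of $\chi$.*

For example, $\xi$ may solve Newton's equation $\partial_\tau^2\xi=a$, with $\kappa=-\frac12\partial_\xi a$.

**Proof of Theorem 1(a).** This part is standard. By (B), $U/b$ is bounded, so (F4) applies to both $V$ and $2V$. Hence $H_0\le2(H_0+V)+C_g$. By (2), $\varphi(E(t))$ is then infinitesimally bounded relative to the closure of $H_0+V$. So $H(t)$ is self-adjoint and strongly $C^1$ on a fixed domain, and (F4) gives the propagator. ∎

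## 3. The kink vacuum

We identify operators with their kernels. Put $\mathfrak K=H^{-1/2}\otimes H^{-1/2}$, and call $B$ *regular* if $\omega_0B$ and $B\omega_0$ lie in $\mathfrak K$. For real symmetric $B\in\mathfrak K$ write
$$[B]=\tfrac12{:}(\varphi,B\varphi){:}\ \in\mathcal P_2 .$$
For example, multiplication by $U$ lies in $\mathfrak K$ by (F2), and $[U]=\frac12{:}\varphi^2{:}(U)$.

Let $\nabla$ be the $L^2(\mathbb R)$-gradient, so that $\nabla\varphi(f)=f$. For regular real symmetric $B$, the definition of second quantization gives $[B]\in D(H_0)$ and
$$H_0[B]=[\omega_0B+B\omega_0],\qquad \mathsf D[B]=[B\partial_x-\partial_xB],\qquad \nabla[B]=B\varphi .$$
Finally, put $\omega_1=\omega+h\otimes h$. This operator is strictly positive.

**Lemma 1.** *Let $j\in\{0,1\}$ and $G\in\mathfrak K$. Then $B=\int_0^\infty e^{-r\omega_1}Ge^{-r\omega_j}\,dr$ is regular and solves $\omega_1B+B\omega_j=G$. Moreover $A=\omega-\omega_0$ is regular.*

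*Proof.* The quadratic forms $\omega_1^2$ and $\omega_0^2$ are comparable. By interpolation and duality, $\|\omega_1^{\pm1/2}f\|$ are equivalent norms on $H^{\pm1/2}$. We may therefore define $\mathfrak K$ and regularity using $\omega_1$ in the first variable and $\omega_j$ in the second. In their joint spectral representation, $G\mapsto B$ is division by the sum of two positive variables. Each variable is at most the sum, which proves the first claim.

Let $A_1=\omega_1-\omega_0$ and $G=\omega_1^2-\omega_0^2=U+h\otimes h\in\mathfrak K$. As forms on $H^2$,
$$-\partial_r\big(e^{-r\omega_1}A_1e^{-r\omega_0}\big)=e^{-r\omega_1}Ge^{-r\omega_0}.$$
Integrating over $r>0$ shows that $A_1$ is regular. So is $A=A_1-h\otimes h$. ∎

Put $X=[A]$.

**Lemma 2.** *A constant multiple $\rho$ of $e^{-X}$ satisfies (4). The substitution $Y\mapsto Y^\perp=Y(\varphi^\perp)$ extends from cylinder polynomials to $\mathcal P_n$, and for $p<\infty$,*
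$$Y=\sum_{j=0}^n\frac{(s/\delta)^j}{j!}\,(\partial_h^jY)^\perp,\qquad \|Y^\perp\|_{L^p(\nu)}\le C_{n,p}\|Y\|_{L^2(\mu)}. \tag{7}$$

*Proof.* By Lemma 1, $\omega_0^{-1/2}A_1\omega_0^{-1/2}$ is Hilbert–Schmidt. Its eigenvalues satisfy $\inf_j(1+\lambda_j)>0$, because $\omega_1\ge c\,\omega_0$. Diagonalizing it gives $[A_1]=\frac14\sum_j\lambda_j(\gamma_j^2-1)$, with independent standard normal variables $\gamma_j$.

For some $p_0>1$, the probability densities $(1+\lambda_j)^{1/2}e^{-\lambda_j\gamma_j^2/2}$ have $p_0$-th moments
$$(1+\lambda_j)^{p_0/2}(1+p_0\lambda_j)^{-1/2}=1+O(\lambda_j^2).$$
Their product therefore converges in $L^{p_0}(\mu)$ to a multiple of $e^{-2[A_1]}$. It changes the variance of $\gamma_j$ to $(1+\lambda_j)^{-1}$. So it is the density of the Gaussian measure $\mu_1$ with covariance $\frac12\omega_1^{-1}$.

With $q=\varphi(h)$, we have $d\mu_1=\pi^{-1/2}e^{-q^2}dq\otimes d\nu$ and $2[A_1]=2X+q^2+\text{const}$. This proves (4).

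For cylinder polynomials, the identity in (7) is Taylor's formula. Polynomials in $q$ of degree at most $n$ form a finite-dimensional space, so
$$|Y(\varphi^\perp)|^p\le C\int|Y(qh+\varphi^\perp)|^p\,e^{-q^2}dq .$$
Thus $\|Y^\perp\|_{L^p(\nu)}\le C\|Y\|_{L^p(\mu_1)}$. By Hölder's inequality and (F2), this is at most $C\|Y\|_{L^2(\mu)}$. Now extend by continuity. ∎

**Power counting.** We say that a polynomial is $O(\delta^k)$ if it is a sum $\sum_{j\le n}s^jY_j(\varphi^\perp)$, with $n$ fixed and each $Y_j=O(\delta^k)$ in every $L^p(\nu)$, $p<\infty$. These orders multiply. By (4), such a polynomial times $\rho$ times a Schwartz function of $s$ is $O(\delta^k)$ in $L^2(\mu)$. By (7), a fixed $Y\in\mathcal P_n$ with $\partial_h^{k+1}Y=0$ is $O(\delta^{-k})$.

**Lemma 3 (chain rule).** *Let $X_1,\dots,X_n\in\mathcal P_2\cap D(H_0)$ be real. Let $F$ be smooth, with $Y\,\partial^\gamma F(X_1,\dots,X_n)\in L^2(\mu)$ for all $Y\in\mathcal P_2$ and $|\gamma|\le2$. Then $F=F(X_1,\dots,X_n)$ lies in $D(H_0)$, and*
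$$H_0F=\sum_j\partial_jF\;H_0X_j-\tfrac12\sum_{j,k}\partial_j\partial_kF\;(\nabla X_j,\nabla X_k),\qquad \mathsf DF=\sum_j\partial_jF\;\mathsf DX_j .$$

*Proof.* For cylinder polynomials $X_j$ and $F\in C_c^\infty$, these are the usual formulas of the Schrödinger representation.

Approximate each $X_j$ in the graph norm of $H_0$ by cylinder polynomials of degree at most 2. Since $\int\|\nabla Y\|^2d\mu=2(Y,H_0Y)$, the products $(\nabla X_j,\nabla X_k)$ converge in $L^1$. They lie in $\mathcal P_2$, so they converge in $L^2$. As $H_0$ and $\mathsf D$ are closed, the formulas pass to the limit for $F\in C_c^\infty$.

For general $F$, multiply by a dilated smooth cutoff and use dominated convergence. ∎

Define the differential expression $L=H_0+(\nabla X,\nabla\,\cdot\,)$. It obeys the first formula of Lemma 3 with $L$ in place of $H_0$. Since $\omega_0+A=\omega$, for $f\in H^{1/2}$ and regular real symmetric $B$ we have
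$$L\varphi(f)=\varphi(\omega f),\qquad L[B]=[\omega B+B\omega]+\text{const}. \tag{8}$$

**Lemma 4.** *(i) Let $\psi$ be a polynomial in finitely many real elements of $\mathcal P_2\cap D(H_0)$, whose coefficients are Schwartz functions of $s$. Then $\rho\psi\in D(H_0)$. For a real constant $\mathcal E$ independent of $\psi$,*
$$(H_0+[U])\rho\psi=\rho\,(L+\mathcal E)\psi,\qquad \mathsf D(\rho\psi)=\rho\,(\mathsf D\psi-\psi\,\mathsf DX).$$

*(ii) There is a real $Z\in\mathcal P_2\cap D(H_0)$, independent of $g$, with*
$$\mathsf DX=\varphi(h)\,\varphi(\omega h')+LZ,\qquad \partial_hZ=0,\qquad \partial_h^2\,\mathsf DZ=0 .$$

*Proof.* (i) By power counting, Lemma 3 applies to $e^{-X}\psi$. It gives the second formula, and
$$H_0(\rho\psi)=\rho\,\big(L\psi-(H_0X+\tfrac12\|\nabla X\|^2)\psi\big).$$
The first formula follows, because
$$H_0X+\tfrac12\|\nabla X\|^2=[\omega_0A+A\omega_0+A^2]+\text{const}=[U]+\text{const}.$$

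(ii) Since $\omega_0$ commutes with $\partial_x$, we have $\mathsf DX=[G]$ with $G=\omega\partial_x-\partial_x\omega\in\mathfrak K$. Here $Gh=\omega h'\perp h$. So, with $\Pi=1-h\otimes h$,
$$G=h\otimes\omega h'+\omega h'\otimes h+\Pi G\Pi .$$
Lemma 1 with $j=1$ gives a regular real symmetric $B$ with $Bh=0$ and $\omega B+B\omega=\Pi G\Pi$. Put $Z=[B]$. The last two assertions follow from $Bh=0$.

By (8), the first assertion holds up to an additive constant. All three of its terms are odd under the reflection $x\mapsto-x$, so the constant is zero. ∎

## 4. Proof of Theorem 2

### Step 1. The classical field

By (A), (6) and (F1), $\alpha$ is a real $C^2$ curve in $\mathcal S$, and $\partial_\tau^ju=O(1)$ for $j\le2$. Also
$$K_\xi u=E+\sqrt M\,a\,h_\xi-\sqrt M\,v^2h_\xi',\qquad \ddot\alpha=-\sqrt M(\partial_\tau v)h_\xi+\sqrt M\,v^2h_\xi'+g\,\partial_\tau^2u .$$
Thus $u=O(1)$ in $H^2$, and $\ddot\alpha+K_\xi u-E=O(g)$. Pairing the first equation with $h'_\xi$ and using (1) gives
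$$6(S_\xi h_\xi^2,u)=-\tfrac12\partial_\xi a+\tfrac12v^2\|h'\|^2. \tag{9}$$

Let $\mathcal V_n=\frac1{n!}\partial_\phi^n\mathcal V(x,\alpha)$ and $\sigma=S_\xi-S$. Using the kink equation for $S$ and $S_\xi$, we find
$$\begin{aligned}
K_0\alpha+\mathcal V_1&=K_\xi u+gb\,(6S_\xi u^2+2gu^3)-(1-b)\big\{g^{-1}(6S\sigma^2+2\sigma^3)+(U_\xi-U)u\big\},\\
\mathcal V_2&=\tfrac12U_\xi+gb\,(6S_\xi u+3gu^2)-\tfrac12(1-b)(U_\xi-U),\\
\mathcal V_3&=2gb\,(S_\xi+gu),\qquad\qquad \mathcal V_4=\tfrac12g^2b .
\end{aligned}$$
The functions $\sigma$, $U_\xi-U$ and $h_\xi$ are bounded by $Ce^{-2m|x|}$. By (B), they are $O(g^2)$ in $L^2\cap L^\infty$ on the set where $b\ne1$. So the terms containing $1-b$ are $O(g^2)$.

### Step 2. The frame of the kink

Let $\mathcal U=W(\alpha,\dot\alpha)T_\xi$, and let $\psi$ be as in Lemma 4(i). Then $\mathcal U\rho\psi\in D(H_0)\cap D(V)$, since any polynomial times $\rho\psi$ lies in $L^2$.

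The terms linear in $\pi$ in (F3) cancel, because $\beta=\dot\alpha$. On the vectors $\rho\psi$, Step 1 gives
$$\mathcal U^*(H(t)-i\partial_t)\,\mathcal U=-i\delta^2\partial_\tau+H_0+[U]-i\delta^2v\,\mathsf D+I+c(t),\qquad I=\delta^4\sum_{n=1}^4{:}\varphi^n{:}(f_n). \tag{10}$$
Here $c(t)$ is real and continuous. With a tilde denoting translation by $-\xi$,
$$f_1=O(1),\qquad f_2=6\tilde bS\tilde u+O(g),\qquad f_3=2\tilde bS+O(g),\qquad f_4=\tfrac12g\tilde b .$$

Expand $I$ by (7). Its terms are
$$\binom nj\,\delta^{4-j}s^j\,\big({:}\varphi^{n-j}{:}(f_nh^j)\big)^\perp,\qquad\text{where }{:}\varphi^0{:}(f)=\int f .$$
By (F2) and (7), the following terms are $O(\delta^3)$:

- those with $j=0$, since $\|f_n\|_2=O(\delta^{-1})$ by (B);
- those with $j=1$, since $f_nh=O(1)$ in $L^1\cap L^2$;
- those with $n=4$, because of the factor $g$ in $f_4$;
- the term $n=j=3$, since $\int Sh^3=0$ by parity, and so $\int f_3h^3=O(g)$.

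Only $j=2$ with $n=2,3$ remains. Hence
$$I=6\delta^2s^2\big\{(S_\xi h_\xi^2,u)+\varphi(Sh^2)\big\}+O(\delta^3).$$
By (1), (6) and (9),
$$I=\delta^2s^2\Big(\kappa+\tfrac12v^2\|h'\|^2-\frac{\varphi(Kh')}{2\sqrt M}\Big)+O(\delta^3). \tag{11}$$

### Step 3. The approximate solution

Put $\zeta=\varphi(h')$ and $\zeta_1=\varphi(\omega h')$. Define
$$\boxed{\ \psi=\chi(\tau,s)\Big\{1-i\delta\,vs\zeta+\delta^2\Big(-\tfrac12v^2s^2\zeta^2+\frac{s^2\zeta_1}{2\sqrt M}-ivZ\Big)\Big\}.\ } \tag{12}$$
The variables $\zeta,\zeta_1,Z,LZ$ depend only on $\varphi^\perp$, so they are $O(1)$. The gradients of $\zeta,\zeta_1,Z$ are orthogonal to $\nabla s=\delta h$. From (8), Lemma 4(ii) and power counting,
$$Ls=0,\qquad L\zeta=\zeta_1,\qquad L\zeta^2=2\zeta\zeta_1-\|h'\|^2,\qquad L\zeta_1=\varphi(Kh'),$$
$$\mathsf Ds=-\delta\zeta,\qquad \mathsf D\zeta=-\varphi(h'')=\delta^{-1}s\|h'\|^2+O(1),$$
$$\mathsf D\zeta_1,\ \mathsf DZ=O(\delta^{-1}),\qquad \mathsf DX=\delta^{-1}s\zeta_1+LZ .$$

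By (10) and Lemma 4(i),
$$(H(t)-i\partial_t)\,\mathcal U\rho\psi=\mathcal U\rho\,\big\{(c(t)+\mathcal E)\psi+R\big\},$$
where $R$ is the sum of the five left-hand sides below. Modulo $O(\delta^3)$ in $L^2(ds\otimes d\nu)$, they are
$$\begin{aligned}
-i\delta^2\partial_\tau\psi&\equiv-i\delta^2\partial_\tau\chi,\\
L\psi&\equiv-\tfrac12\delta^2\partial_s^2\chi-i\delta vs\zeta_1\chi+\delta^2\Big(-v^2s^2\zeta\zeta_1+\tfrac12v^2s^2\|h'\|^2+\frac{s^2\varphi(Kh')}{2\sqrt M}-ivLZ\Big)\chi,\\
-i\delta^2v\,\mathsf D\psi&\equiv-\delta^2v^2s^2\|h'\|^2\chi,\\
i\delta^2v\,\psi\,\mathsf DX&\equiv i\delta vs\zeta_1\chi+\delta^2\big(v^2s^2\zeta\zeta_1+ivLZ\big)\chi,\\
I\psi&\equiv\delta^2s^2\Big(\kappa+\tfrac12v^2\|h'\|^2-\frac{\varphi(Kh')}{2\sqrt M}\Big)\chi .
\end{aligned}$$
The right-hand sides add up to $\delta^2(-i\partial_\tau-\frac12\partial_s^2+\kappa s^2)\chi$, which vanishes by (3). So $R=O(\delta^3)$.

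### Step 4. Duhamel's formula

Let $\Theta(t)=-\int_0^t(c(r)+\mathcal E)\,dr$ and $\Xi=e^{i\Theta}\mathcal U\rho\psi$. Then $\Xi$ is differentiable in $L^2(\mu)$, and Step 3 gives
$$\big\|\partial_r\big(\mathcal T(t,r)\Xi(r)\big)\big\|=\|(H(r)-i\partial_r)\Xi(r)\|=O(\delta^3).$$
Since $t\le\tau_*\delta^{-2}$, we get $\mathcal T(t,0)\Xi(0)-\Xi(t)=O(\delta)$. Finally, $\psi=\chi+O(\delta)$, so $\Xi=e^{i\Theta}\Phi+O(\delta)$. ∎

## 5. Proof of Theorem 1(b) and (c)

### Part (b)

Put $\epsilon=\sqrt g$, $v=\partial_\tau\xi$ and $y=g^{3/2}\eta/M$. System (5) becomes
$$v=\frac y{1-g\ell_1},\qquad \partial_\tau y=a+\epsilon v\ell_2,\qquad i\epsilon\,\partial_\tau z=\varpi(z-z_0), \tag{13}$$
with $z_0=2^{-1/2}\varpi^{-3/2}J_\xi^*(E-\sqrt M\,vy\,h_\xi')$.

Fix $\Lambda$, and consider the region $|\xi|+|y|+\|z\|<\Lambda$ with $g$ small depending on $\Lambda$. There, (13) is a locally Lipschitz ODE for $(\xi,y,e^{i\varpi t}z)$ in $\mathbb R^2\times(\mathbb C\oplus L^2)$. So a unique solution exists until it leaves the region. Since $z_0$ is continuous in $\mathbb C\times\mathcal S$, Duhamel's formula shows that $z$ is $C^1$ in $\mathbb C\times\mathcal S$. Equations (13) then show that $z$, $y$ and $v$ are $C^2$.

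Let $w(\tau,\xi,y)$ be $z_0$ with $y^2$ in place of $vy$, and put $w_1=(\partial_\tau+y\partial_\xi+a\partial_y)w$. Along the solution, (A), (F1) and (13) give the following bounds in the norm $\|\varpi\,\cdot\,\|$:
$$\varpi(z_0-w)=O(\epsilon^2),\qquad \frac{dw}{d\tau}=w_1+O(\epsilon),\qquad w_1=O(1),\qquad \frac{dw_1}{d\tau}=O(1).$$
Therefore $r=z-w-i\epsilon\varpi^{-1}w_1$ satisfies $i\epsilon\,\partial_\tau r=\varpi r+O(\epsilon^2)$ in that norm. Since $\|\varpi r(0)\|=O(\epsilon)$, unitarity of $e^{-i\varpi t}$ gives $\|\varpi r\|=O(\epsilon)$. Thus
$$\|\varpi(z-z_0)\|=O(\epsilon). \tag{14}$$

For $g$ small depending on $\Lambda$, we now have
$$|\partial_\tau y|\le\sup|a|+1,\qquad |v|\le|y|+1,\qquad \|z\|\le\|w\|+1 .$$
These bound $|\xi|+|y|+\|z\|$ for $\tau\le\tau_*$ by a constant independent of $\Lambda$. Choose $\Lambda$ larger than that constant. The solution then exists up to $\tau_*$.

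It remains to bound the derivatives. Each $\ell_j$ is a real-linear pairing of $z$ with a Schwartz vector that is smooth in $\xi$. Since $K_\xi$ is a real operator, $\pi_{z_0}=0$. So (14) gives $\ell_2=O(\epsilon)$, $\partial_\tau z=O(1)$ and $\partial_\tau\ell_j=O(1)$. By (13),
$$\partial_\tau y=a+O(g),\qquad \partial_\tau v=a+O(g),\qquad \partial_\tau^2y=O(1).$$
Hence $\partial_\tau z_0=O(1)$ and $\varpi^{-1}\partial_\tau^2z=O(1/\epsilon)$. This gives $g\,\partial_\tau^2\ell_1=O(\epsilon)$, and so $\partial_\tau^2v=O(1)$. In the variable $t$, these are the bounds in (b). ∎

### Part (c)

Part (b) gives the first two conditions in (6). Since $y=v+O(g)$, we have $\phi_{z_0}=u+O(g)$ in $H^1$. So (14) gives
$$\|\phi_z-u\|_{H^1}+\|\pi_z\|_2=O(\epsilon).$$
By (1) and (9),
$$\kappa=6(bS_\xi h_\xi^2,\phi_z)-\tfrac12v^2\|h'\|^2=-\tfrac12\partial_\xi a+O(\epsilon).$$
Thus Theorem 2 applies to data in a bounded subset of $\mathcal S$.

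We now compare $\Psi$ with $\Phi$. By the Weyl relations,
$$\Psi=e^{i\vartheta}\,W(\alpha,\dot\alpha)\,W(\alpha_1,\beta_1)\,T_\xi(\rho\chi),$$
where $\vartheta$ is a real $C^1$ phase independent of $\chi$, and
$$\alpha_1=\phi_z-u,\qquad \beta_1=\pi_z-\epsilon\,\partial_\tau u+\sqrt M\,\frac{v-y}{\epsilon}\,h_\xi .$$
So $\|\alpha_1\|_{H^1}+\|\beta_1\|_2=O(\epsilon)=O(\delta^2)$.

By Lemma 4(i) and power counting, $H_0(\rho\chi)=\rho(L+\mathcal E-[U])\chi=O(\delta^{-2})$. Hence $\|(H_0+1)^{1/2}\rho\chi\|=O(\delta^{-1})$. By (2),
$$\|(W(\alpha_1,\beta_1)-1)T_\xi(\rho\chi)\|\le\|(\varphi(\beta_1)-\pi(\alpha_1))T_\xi(\rho\chi)\|=O(\delta).$$
Therefore $\Psi=e^{i\vartheta}\Phi+O(\delta)$, and Theorem 2 gives (c) with error $O(g^{1/4})$.

Finally, both $\mathcal T(t,0)\Psi(0)$ and $e^{i\Theta(t)}\Psi(t)$ are linear isometric functions of $\chi(0)$. A compact subset of $L^2$ is covered by finitely many arbitrarily small balls centred at Schwartz functions. Convergence for such data follows. ∎

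## 6. Both sign corrections are necessary

**The sign of $z_0$.** Take $E=h^{\rm sh}\sin\tau$ and $\xi(0)=\eta(0)=0$, $z(0)=0$, with $\chi(0)$ a normalized Gaussian. Since $(E,h)=0$, system (5) gives $\xi\equiv\eta\equiv0$. By (14),
$$\|z\|\longrightarrow2^{-1/2}(\sqrt3m)^{-3/2}|\sin\tau| .$$
With the printed sign, the solution is $(0,0,-z)$. The two predicted states agree at $t=0$. At later times their overlap has modulus at most $e^{-2\|z\|^2}$, the overlap of the coherent states labelled $z$ and $-z$. This holds whichever $V_2$ is used.

For $0<\tau<\pi$, this bound stays away from 1 as $g\to0$. By Theorem 1, the printed prediction fails. The corrected sign agrees with the heuristic equation $\varphi_{tt}+K\varphi=\lambda\mathbb E^{eff}$ in [S].

**The sign in $V_2$.** Use the corrected $z_0$, and take $E=0$ and $y(0)\ne0$. Our $\kappa$ tends uniformly to $0$, so the wave packet spreads freely.

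The printed value $V_{2,2}+V_{2,3}=+\frac25m^2M\dot\xi^2$ instead gives $\kappa\to\frac45m^2y(0)^2>0$. The ground state of this limiting oscillator is an admissible Gaussian datum, and the printed equation keeps it stationary up to a phase and an error $o(1)$. Since $\chi\mapsto\Psi$ is an isometry, this contradicts Theorem 1.
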